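\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{An Osgood type criterion for the Lipschitz regularity\\ in non autonomous problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the scalar local minimizers of $\int_\Omega F(x,Dz)\,dx$ are locally Lipschitz under one Osgood type inequality, which compares the growth of $F_{\xi x}$ in $\xi$ with its integrability in $x$. We need neither a radial structure nor a quantitative upper bound on $F_{\xi\xi}$. For $(p,q)$-growth, coefficients in $W^{1,d}$ and bounded minimizers, the criterion gives the range $q-p<(1-\frac nd)\max\{1,\frac{p-1}{n-1}\}$, whose upper bound is optimal for every $n$ and $p$. For logarithmic growth it determines exactly the admissible Zygmund classes of coefficients.
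\end{abstract}

\section{Introduction}

This paper concerns the boundedness of the gradient of the scalar local minimizers of
\begin{equation}\label{fun}
\mathcal F(z)=\int_\Omega F(x,Dz)\,dx,
\end{equation}
on a bounded open set $\Omega\subset\R^n$, $n\ge2$. It has been known since Marcellini's work \cite{M91} that the gap between the lower and the upper growth of $F$ must be restricted. When $F$ depends on $x$, the restriction involves the smoothness of the coefficients.

For $(p,q)$-growth and coefficients in $W^{1,d}$, $d>n$, Eleuteri, Marcellini and Mascolo \cite{EMM} obtained Lipschitz continuity when
\begin{equation}\label{old}
\frac qp<1+\frac1n-\frac1d .
\end{equation}
See also De Filippis and Mingione \cite{DM21}, and \cite{DM25} for H\"older coefficients. Equality in \eqref{old} was reached in \cite{EMMP} at the price of some additional logarithmic integrability. Eleuteri and Passarelli di Napoli \cite{EP} then replaced the power $t^{q-p}$ by a general function $g$, and gave a sufficient condition coupling $g$ with an Orlicz class for the derivatives of the coefficients. Their theorem is our starting point.

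Better bounds are available for minimizers that are a priori bounded \cite{EP25} or H\"older continuous \cite{BCM,DMi}. On the negative side, with coefficients in $C^{0,s}$, Balci, Diening and Surnachev \cite{BDS} found Lavrentiev gaps for $q>p+s\kappa_*$, where
\[
\kappa_*:=\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\]
H\"ast\"o and Ok \cite{HO26} recently proved that, for $p>n$, this is the exact threshold for the density of smooth functions in double phase spaces. Note that \eqref{old} reads $q-p<\frac pn(1-\frac nd)$, and that $\frac pn<\kappa_*$ unless $p=n$. To our knowledge, for $p>n$ no Lipschitz estimate for general integrands was known up to the exponent $\kappa_*$.

We turn to the assumptions. Put $V=V(\xi)=(1+|\xi|^2)^{1/2}$. Let $F$ be a Carath\'eodory function, of class $C^2$ in $\xi$, with $F(x,0)=0$, $F_\xi(x,0)=0$ and $F_\xi(\cdot,\xi)\in W^{1,1}_\loc(\Omega)$. We suppose that $F_{\xi\xi}$ is bounded on $\Omega\times\{|\xi|\le t\}$ for each $t$; the size of this bound enters no estimate. For $p>1$, constants $\kappa,\lambda,\Lambda>0$, a measurable $h\ge0$ and a nondecreasing $g:[1,\infty)\to[1,\infty)$, we require that for every $\xi$ and a.e.\ $x$
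\begin{align}
F_{\xi\xi}(x,\xi)&\ge\lambda V^{p-2}\,\mathrm{Id},\tag{H1}\\
F(x,\xi)&\le\Lambda V^{p+\kappa},\tag{H2}\\
|F_{\xi x}(x,\xi)|&\le h(x)\,V^{p-1}g(V).\tag{H3}
\end{align}
With $h^*$ the decreasing rearrangement of $h$, set
\[
\omega_h(r)=\int_0^{r^n}s^{\frac1n-1}h^*(s)\,ds,\qquad I_g(t)=\int_t^\infty\frac{d\tau}{\tau g(\tau)}\in(0,\infty].
\]
Thus $\omega_h$ is finite exactly when $h$ is in the Lorentz space $L^{n,1}$. The condition linking $h$ and $g$ is
\begin{equation}
\omega_h(r)<c_0\lambda\,I_g\big(\varepsilon r^{-1/\kappa}\big).\tag{H4}
\end{equation}
For a radially decreasing $h$, it says that the solution of $-y'(\rho)=C\,h(\rho)\,y\,g(y)$ with $y(r)=\varepsilon r^{-1/\kappa}$ stays bounded as $\rho\downarrow0$.

\begin{definition}
A function $u\in W^{1,1}_\loc(\Omega)$ is a local minimizer of \eqref{fun} if $F(x,Du)\in L^1_\loc(\Omega)$ and no perturbation $\varphi\in W^{1,1}(\Omega)$ with compact support lowers the integral over $\operatorname{supp}\varphi$.
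\end{definition}

\begin{theorem}\label{main}
There is $c_0=c_0(n,p)>0$ with the following property. Let either $0<\kappa<\kappa_*$, or $\kappa=1$ and $p=n$. Assume {\rm(H1)--(H3)}, and assume that for some $\varepsilon>0$ inequality {\rm(H4)} holds for arbitrarily small values of $r$. Then every locally bounded local minimizer $u$ of \eqref{fun} belongs to $W^{1,\infty}_\loc(\Omega)$.

More precisely, let $B_{5R}\Subset\Omega$ with $R\le\frac1{12}$. There is $\bar r>0$ such that, for every $r\le\bar r$ satisfying {\rm(H4)},
\begin{equation}\label{est}
\|Du\|_{L^\infty(B_R)}\le M,\qquad\text{where}\quad\int_{\varepsilon r^{-1/\kappa}}^{M}\frac{dt}{t\,g(t)}=\frac{\omega_h(r)}{c_0\lambda}.
\end{equation}
If $p\ne n$, then $\bar r$ depends only on $n,p,\kappa,\lambda,\Lambda,\varepsilon,R$, $\|u\|_{L^\infty(B_{5R})}$ and $\int_{B_{5R}}F(x,Du)\,dx$.
\end{theorem}

Local boundedness is automatic if $p\ge n$ or $p+\kappa\le\frac{np}{n-p}$, and in particular if $\kappa\le p/n$ (Lemma \ref{bdd}). The next result shows that the criterion is optimal in the usual scales.

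\begin{theorem}\label{counter}
Let $\Omega=B_1$, $p>1$, and let $g$ be as above. Suppose that either
\begin{itemize}
\item[\rm(a)] $h(x)=\dfrac{C}{|x|\,g(|x|^{-\gamma})}$, with $0<\gamma<1/\kappa_*$ and $C=C(n,p,\gamma)$ large, or
\item[\rm(b)] $h\in L^1\setminus L^{n,1}$ is radial and nonincreasing.
\end{itemize}
Then there is an integrand satisfying {\rm(H1)}, {\rm(H3)}, $F\le\Lambda V^p$ and $|F_{\xi\xi}|\le\Lambda V^{p-2}$, which has a bounded local minimizer whose gradient is unbounded near the origin.
\end{theorem}

The proof of Theorem \ref{main} never differentiates the equation of $u$. It has three steps.
\begin{itemize}
\item We introduce problems on a torus, in which the coefficients are made Lipschitz off a set of measure at most $r^n$ and the distance from $u$ is penalized in $L^1$. Their solutions satisfy a Caccioppoli inequality without cut-off terms.
\item We prove a Lipschitz bound at one scale $r$, and estimate its increase when $r$ decreases and the penalty grows.
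\item We show that (H4) keeps these bounds below $M$, while the penalty forces the solutions to converge to $u$.
\end{itemize}
Several tools are borrowed. The Lipschitz truncation by the maximal function goes back to Acerbi and Fusco \cite{AF}, the level set lemma to Stampacchia \cite{St}, and the final summation to Bihari \cite{Bi}. Evaluating comparison errors only along a Lipschitz approximant is an idea used by H\"ast\"o and Ok \cite{HO22}. Interpolation with an a priori bound on $u$ appears in \cite{DMi,EP25}. Singular solutions of the form $x_1y(|x|)$ are classical for linear equations \cite{Me,JMV}.

\section{Comparison with representative literature cases}

\begin{enumerate}
\item {\bf The theorem of \cite{EP}.} There $F$ is radial in $\xi$ and satisfies (H1), (H3) and $|F_{\xi\xi}|\le\Lambda V^{p-2}g(V)$. Moreover $h^n\Phi(h)^\theta\in L^1_\loc$ for some $\theta\ge n$, where $\Phi$ is increasing, $\Phi(t)\ge c\log^4t$ for large $t$, and $\log\Phi^{-1}(e^t)$ is convex. Condition (F6) of \cite{EP} implies
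\[
\Psi(t):=g^2(t)\,\Phi^{-1}(g^2(t))=o(t^{2p/n})\qquad\text{as }t\to\infty .
\]
We subtract $F(x,0)$ and shrink $\Omega$. Since $g^2\le C\Psi$, (H2) holds with $\kappa=p/n$. We check (H4) with $\varepsilon=1$. If $I_g\equiv\infty$, it follows from $h\in L^n\log^{4n}L\subset L^{n,1}$. Otherwise we claim that
\begin{equation}\label{pt}
s^{1/n}h^*(s)\,g(s^{-1/p})\to0\qquad\text{as }s\to0 .
\end{equation}
Write $g=g(s^{-1/p})$. If $h^*(s)\le\Phi^{-1}(g)$, log-convexity gives $\Phi^{-1}(g)^2\le\Phi^{-1}(1)\Phi^{-1}(g^2)$, so that $g\,h^*(s)\le C\Psi(s^{-1/p})^{1/2}=o(s^{-1/n})$. In the opposite case $1\le g<\Phi(h^*(s))$, and
$s\,(g\,h^*(s))^n\le\int_0^s(h^*)^n\Phi(h^*)^\theta\to0$. This proves \eqref{pt}. Dividing by $s\,g(s^{-1/p})$ and integrating, we get $\omega_h(r)=o(I_g(r^{-n/p}))$. Hence Theorem \ref{main} contains the regularity statement of \cite{EP}.

\item {\bf $(p,q)$-growth.} Let $q>p$, $g(t)=t^{q-p}$, $F\le\Lambda V^q$ and $h\in L^{d,\infty}$ with $n<d\le\infty$. Take $\kappa=(q-p)/(1-n/d)$. Then
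\[
\omega_h(r)\le Cr^{1-n/d},\qquad I_g(\varepsilon r^{-1/\kappa})=\frac{\varepsilon^{p-q}}{q-p}\,r^{1-n/d},
\]
so (H4) holds for small $\varepsilon$. Locally bounded minimizers are therefore locally Lipschitz if
\begin{equation}\label{new}
q-p<\Big(1-\frac nd\Big)\max\Big\{1,\frac{p-1}{n-1}\Big\},
\end{equation}
and also in the case of equality when $p=n$. If the reverse strict inequality holds, choose $\gamma<1/\kappa_*$ with $\gamma(q-p)>1-n/d$. Theorem \ref{counter}(a) then gives a counterexample with $h=C|x|^{\gamma(q-p)-1}\in L^d$.

For every $p$, this covers the limit case of \eqref{old} with $h$ only in weak $L^d$ and no boundedness assumption, whereas \cite{EMMP} needs $h\in L^d\log^\nu L$ with $\nu>0$. For $p>n$ it goes beyond \eqref{old} for all local minimizers. For instance, if $n=2$, $p=4$ and the coefficients are Lipschitz, $q<6$ is replaced by $q<7$. For $p<n$, dimension-free bounds with $q<p+1$ are already in \cite{EP25}, under an upper bound on $F_{\xi\xi}$.

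\item {\bf Slow growth.} If $I_g\equiv\infty$, (H4) means just $h\in L^{n,1}$, and by Theorem \ref{counter}(b) this cannot be weakened. An example is
\[
F(x,\xi)=V^p-1+\mathfrak a(x)V^p\log V,\qquad 0\le\mathfrak a\in L^\infty,\quad D\mathfrak a\in L^{n,1}.
\]
The Dini type conditions that give continuity of the gradient for such models carry an extra logarithmic weight; see \cite{HLO} and its references. No weight is needed for boundedness.

More generally, let $g(t)=\log^\sigma(et)$, $\sigma\ge0$, and $F\le\Lambda V^pg(V)$. Then the assumption $h\in L^n\log^\nu L$ guarantees Lipschitz regularity \emph{if and only if}
\begin{equation}\label{log}
\nu>n-1\qquad\text{and}\qquad\nu\ge n\sigma-1 .
\end{equation}
Indeed, for $\nu>n-1$ we have $\int_0(h^*)^n\log^\nu(1/s)\,ds<\infty$, and H\"older's inequality gives $\omega_h(r)=o\big(\log^{(n-1-\nu)/n}(1/r)\big)$. Also $I_g(t)\approx\log^{1-\sigma}t$ if $\sigma>1$, and $I_g\equiv\infty$ otherwise. So \eqref{log} implies (H4) with $\kappa=p/n$. If $\nu<n\sigma-1$, the function in Theorem \ref{counter}(a) belongs to $L^n\log^\nu L$. If $\nu\le n-1$, apply Theorem \ref{counter}(b) to $h=(|x|\,\ell\log\ell)^{-1}$, where $\ell=e+\log(1/|x|)$. For comparison, \cite{EP} requires $\nu>n\max\{4,2\sigma\}$.

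\item {\bf Cases not settled here.} We do not decide equality in \eqref{new} when $p\ne n$. For $p=n$ our radius $\bar r$ is not explicit. The integrands in Theorem \ref{counter} are not radial in $\xi$. Finally, for autonomous integrands with a two-sided bound on $F_{\xi\xi}$, larger gaps are known \cite{BS}.
\end{enumerate}

\section{Preliminary results}

Dividing $F$ by $\lambda$, we take $\lambda=1$. For $p=n$ we may take $\kappa=1$, since increasing $\kappa$ weakens (H2) and (H4) and lowers $M$. Until Section \ref{ex} we write
\[
q=p+\kappa,\qquad m=\max\{2,p'\},
\]
where $p'=p/(p-1)$. Constants $c,C$ depend only on $n,p$. Constants $L$ may depend also on $\kappa,\Lambda,R$, $\|u\|_{L^\infty(B_{5R})}$ and $\int_{B_{5R}}F(x,Du)$. By (H1), (H2) and convexity,
\[
F\ge cV^{p-2}|\xi|^2,\qquad|F_\xi|\le LV^{q-1}.
\]

Part (i) of the first lemma is well known, see \cite{MN}. The exponent in (ii) is the one already visible in \cite{BDS,HO26}.

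\begin{lemma}\label{bdd}
Let $u$ be a local minimizer under {\rm(H1), (H2)}.
\begin{itemize}
\item[\rm(i)] If $p\ge n$ or $q\le\frac{np}{n-p}$, then $u\in L^\infty_\loc(\Omega)$.
\item[\rm(ii)] If $p>n$, every ball $B=B_\rho(x)\subset B_{9R/2}$ satisfies
$\osc_Bu+\int_BF(y,Du)\,dy\le L\rho^{1-1/\kappa_*}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Upsilon$ be nondecreasing and piecewise linear, with $\Upsilon'\ge1$ where $\Upsilon\neq0$. Let $\eta=\eta_0^q$ for a cut-off function $\eta_0$, and put $\mu=\eta\Upsilon'(u)$. For small $\tau>0$, convexity and $F(x,0)=0$ give
\[
F\big(x,D(u-\tau\eta\Upsilon(u))\big)\le(1-\tau\mu)F(x,Du)+\tau\eta\,F\big(x,-\Upsilon(u)D\eta/\eta\big).
\]
Hence, by minimality,
\begin{equation}\label{c1}
\int\eta_0^q\,\Upsilon'(u)F(x,Du)\le C(q,\Lambda)\int_{\{\eta_0\Upsilon(u)\ne0\}}\big(1+|D\eta_0|^q|\Upsilon(u)|^q\big).
\end{equation}

(i) For $t\ge1$ put $t_j=t(2-2^{-j})$, $\rho_j=\rho(1+2^{-j})$ and $Y_j=\int_{B_{\rho_j}}(u-t_j)_+^q$. Then $|B_{\rho_j}\cap\{u>t_{j+1}\}|\le2^{(j+1)q}Y_j$. Using \eqref{c1} with $\Upsilon(s)=(s-t_{j+1})_+$ and the Sobolev inequality, we get $Y_{j+1}\le(C'2^{jq}Y_j)^{q/p}$, with $C'$ independent of $t$ and $j$. For large $t$, $Y_0$ is so small that $Y_j\to0$. The same argument applies to $-u$.

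(ii) Let $\mathfrak o=\osc_Bu>0$ and $\Upsilon(s)=s+\mathfrak o^{-1}\min\{(s-\inf_Bu)_+,\mathfrak o\}$. Take $\eta_0=1$ on $B_{9R/2}$, supported in $B_{5R}$. Then \eqref{c1} gives $\int_BF(y,Du)\le L\mathfrak o$. By Morrey's inequality, $\mathfrak o^p\le L\rho^{p-n}(\mathfrak o+\rho^n)$. Thus $\mathfrak o\le L\rho^{\frac{p-n}{p-1}}$, and $\frac{p-n}{p-1}=1-\frac1{\kappa_*}$.
\end{proof}

Let $\T=\R^n/\mathbb Z^n$. From now on, integrals without a domain are over $\T$.

\begin{lemma}\label{stamp}
Let $y\in W^{1,1}(\T)$ satisfy $\int_{\{y>t\}}|Dy|\le\mathsf A\,|\{y>t\}|$ for all $t\ge t_0$.
\begin{itemize}
\item[\rm(i)] If $|\{y>t_0\}|\le\frac12$, then $\sup y\le t_0+C\mathsf A\,|\{y>t_0\}|^{1/n}$.
\item[\rm(ii)] If $\int(y-t)_+\le\mathsf B\,|\{y>t\}|$ for all $t\ge t_0$, then $\sup y\le t_0+C\mathsf B\log\frac2r+C\mathsf Ar$ for every $r\in(0,\frac12]$.
\end{itemize}
\end{lemma}

\begin{proof}
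(i) Put $Y(t)=\int(y-t)_+$, so that $-Y'=|\{y>t\}|$. The Sobolev and H\"older inequalities give $Y\le C\mathsf A(-Y')^{1+1/n}$. Integrating,
\[
\sup y-t_0\le C\mathsf A^{\frac n{n+1}}Y(t_0)^{\frac1{n+1}}\le C\mathsf A\,|\{y>t_0\}|^{1/n}.
\]
(ii) We have $|\{y>t+2\mathsf B\}|\le\frac12|\{y>t\}|$. After $C\log\frac2r$ such steps the measure is at most $r^n$, and (i) applies.
\end{proof}

For $1\le S\le\infty$ define $\D_S(\xi,\xi')=\min\{V(\xi)+V(\xi'),S\}^{p-2}|\xi-\xi'|^2$.

\begin{lemma}\label{elem}
Let $1\le K\le S\le\infty$.
\begin{itemize}
\item[\rm(i)] If $P\in C^2(\R^n)$ and $P''\ge c\min\{V,S\}^{p-2}\mathrm{Id}$, then
\[
P(\xi)-P(\xi')-P'(\xi')\cdot(\xi-\xi')\ge c\,\D_S(\xi,\xi').
\]
If $S=\infty$, also $P(\xi)+P(\xi')-2P(\frac{\xi+\xi'}2)\ge c\,\D_\infty(\xi,\xi')$.
\item[\rm(ii)] If $|\xi'|\le2K$, $\mu\ge0$ and $\tau>0$, then
\[
\mu V(\xi')^{p-1}|\xi-\xi'|\le\tau\D_S(\xi,\xi')+C_\tau(\mu^2+\mu^m)K^p .
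\]
\item[\rm(iii)] If $\beta,\beta'\in[0,1]$, $|\xi'|\le(1-\beta)K$ and $|\xi|\ge(1+\beta')K$, then $\D_S(\xi,\xi')\ge c(\beta+\beta')^2K^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Taylor's formula. For (ii), put $z=|\xi-\xi'|/V(\xi')$. Then $\D_S\ge cV(\xi')^pz^2$ if $p\ge2$, and $\D_S\ge cV(\xi')^p\min\{z^2,z^p\}$ if $p<2$; now use Young's inequality. For (iii), note that $|\xi-\xi'|\ge\frac12(\beta+\beta')|\xi|$. The other factor in $\D_S$ is at least $K^{p-2}$ if $p\ge2$, and at least $c|\xi|^{p-2}$ if $p<2$.
\end{proof}

\subsection{Truncation of the coefficients}

Fix $l=l(n,p)$ with $\max\{\frac1n,\frac1m\}<\frac1l<\frac1n+\frac1m$; then $1<l<n$. Put
\[
a(r)=r\Big(r^{-n}\int_0^{r^n}h^*(s)^l\,ds\Big)^{1/l}.
\]
With $r_i=2^{-i}r$, a dyadic splitting gives $a(r_i)\le C\sum_{j>i}2^{-(j-i)(n/l-1)}r_jh^*(r_j^n)$. Therefore
\begin{equation}\label{sum}
\sum_{i\ge0}a(2^{-i}r)\le C\,\omega_h(r).
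\end{equation}

\begin{lemma}\label{trunc}
For $r\le cR$ there are an integrand $F_r$ on $B_{3R}\times\R^n$ and a function $\E_r\ge0$ such that each $F_r(x,\cdot)$ is an average of functions $F(y,\cdot)$, and
\begin{gather*}
|(F_r)_{\xi x}|\le C\frac{a(r)}r\,V^{p-1}g(V),\qquad|(F_r)_\xi-F_\xi|\le\E_r(x)\,V^{p-1}g(V),\\
\|\E_r\|_{L^j}\le Cr^{n/j}a(r)\qquad\text{for }1\le j\le m .
\end{gather*}
\end{lemma}

\begin{proof}
Extend $h$ by zero outside $B_{4R}$, and let $\mathcal Mh$ be its maximal function. Put $\tau=(\mathcal Mh)^*(r^n)$. The inequality $(\mathcal Mh)^*(s)\le\frac Cs\int_0^sh^*$ \cite[Theorem III.3.8]{BeS} gives $\tau\le Ca(r)/r$. The set $E=\{\mathcal Mh>\tau\}$ is open and $|E|\le r^n$. So $\delta(x)=\frac12\operatorname{dist}(x,\R^n\setminus E)$ is at most $Cr$. Define
\[
F_r(x,\xi)=\fint_{B_1}F(x+\delta(x)z,\xi)\,dz .
\]
The maps $x\mapsto x+\delta(x)z$ are uniformly bi-Lipschitz. Hence
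\[
|(F_r)_{\xi x}|\le C\,V^{p-1}g(V)\fint_{B_1}h(x+\delta(x)z)\,dz .
\]
For a.e.\ $x\notin E$ the last average equals $h(x)\le\tau$. For $x\in E$ it is at most $C\tau$, because $B_{\delta(x)}(x)\subset B_{3\delta(x)}(\bar x)$ for some $\bar x\notin E$.

The pointwise bound of a Sobolev function minus its mean by the Riesz potential of its gradient \cite[Lemma 7.16]{GT} gives the second estimate, with
\[
\E_r(x)=C\,\mathbf 1_E(x)\int_{E\cap B_{Cr}(x)}\frac{h(y)}{|x-y|^{n-1}}\,dy .
\]
By the choice of $l$, Young's convolution inequality yields
$\|\E_r\|_{L^m}\le Cr^{1+\frac nm-\frac nl}\|h\|_{L^l(E)}\le Cr^{n/m}a(r)$.
The case $j<m$ follows from $|E|\le r^n$.
\end{proof}

\subsection{The auxiliary problems}

We regard $B_{5R}$ as a subset of $\T$. Take cut-off functions $\chi\in C_c^\infty(B_{3R})$ and $\zeta\in C_c^\infty(B_{4R})$, with $\chi=1$ on $B_{2R}$ and $\zeta=1$ on $B_{3R}$. Let $F_0=C(V^p-1)$, with $C$ so large that (H1) holds for $F_0$. Set
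\[
\bar u=\zeta u,\qquad G=\chi F+(1-\chi)F_0,\qquad G_r=\chi F_r+(1-\chi)F_0 .
\]
For a bounded weight $\psi\ge0$ and $w\in W^{1,p}(\T)$ define
\[
J_\psi(w)=\int G(x,Dw)+\psi\,|w-\bar u| .
\]
Then $J_\psi(\bar u)\le L$ for every $\psi$. By the midpoint inequality in Lemma \ref{elem}(i),
\begin{equation}\label{diam}
J_\psi(w),\,J_\psi(w')\le\inf J_\psi+t\quad\Longrightarrow\quad\int\D_\infty(Dw,Dw')\le Ct .
\end{equation}

To positive numbers $(r,K,\alpha)$ we associate
\[
\beta=a(r)g(5K)+\alpha,\qquad f=\frac{\alpha K^{p-1}}r,\qquad T=\beta^2K^pr^n .
\]
We call the triple \emph{admissible} if
\begin{equation}\label{adm}
K\ge1,\qquad K^\kappa r\le\alpha^2,\qquad\alpha^N\le K^pr^n,\qquad\alpha\le\alpha_*,\qquad\beta\le\beta_* .
\end{equation}
The integer $N=N(n,p,\kappa)$ and the number $\beta_*=\beta_*(n,p)\le1$ are fixed in Section \ref{apr}. The number $\alpha_*\le\beta_*/2$ is small in terms of $N$ and of the constants $L$. Note that $r\le\alpha_*^2$.

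Fix an admissible triple. We have $LK^\kappa\le L\alpha^2/r\le\alpha/r$. So Lemma \ref{trunc} gives, for a.e.\ $x,y$ and $|\xi|\le4K$,
\begin{equation}\label{lip}
\begin{aligned}
|(G_r)_\xi(x,\xi)-(G_r)_\xi(y,\xi)|&\le C\beta V^{p-1}\frac{|x-y|}r,\\
|(G_r)_\xi(x,\xi)-G_\xi(x,\xi)|&\le\E_r(x)\,g(5K)\,V^{p-1}.
\end{aligned}
\end{equation}

We now modify $G_r$ for large $\xi$. Let $\varphi_0$ be a smooth cut-off function, equal to $1$ on $\{|\xi|\le3\}$ and to $0$ on $\{|\xi|\ge4\}$. Let $\Gamma$ be smooth and convex with bounded Hessian, vanishing on $\{|\xi|\le2\}$, with $\Gamma''\ge\mathrm{Id}$ on $\{|\xi|\ge3\}$. Put
\[
\tilde G(x,\xi)=\varphi_0(\xi/K)\,G_r(x,\xi)+\Theta\,\Gamma(\xi/K).
\]
Then $\tilde G=G_r$ for $|\xi|\le2K$, and $\tilde G_{\xi\xi}$ is bounded. If the constant $\Theta$ is large enough,
\begin{equation}\label{tilde}
\tilde G_{\xi\xi}\ge c\min\{V,K\}^{p-2}\mathrm{Id},\qquad|\tilde G_\xi(x,\xi)-\tilde G_\xi(y,\xi)|\le C\beta K^{p-1}\frac{|x-y|}r .
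\end{equation}
The second bound follows from \eqref{lip} and $G_r(x,0)=0$, and it does not involve $\Theta$.

Given a weight $0\le\psi\le f$, we call \emph{solution} any minimizer $v\in W^{1,2}(\T)$ of
\[
\int\tilde G(x,Dv)+\psi\,|v-\bar u|
\]
such that $|v|\le\|\bar u\|_\infty$. Solutions exist, because truncation at $\pm\|\bar u\|_\infty$ increases neither term. Their gradient is unique, and they satisfy
\begin{equation}\label{vi}
\int\tilde G_\xi(x,Dv)\cdot D(w-v)+\psi\big(|w-\bar u|-|v-\bar u|\big)\ge0\qquad\text{for all }w\in W^{1,2}(\T).
\end{equation}
If $Dv$ is bounded, \eqref{vi} extends by density to $w\in W^{1,1}(\T)$.

\section{Caccioppoli type inequalities}

In this section $v$ is a solution for an admissible triple and a weight $0\le\psi\le f$. We begin with the consequences of a second order inequality.

\begin{lemma}\label{second}
\begin{itemize}
\item[\rm(i)] If $t\ge K/2$ and $|\{|Dv|>t\}|\le\frac12$, then
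\[
\|Dv\|_\infty\le t+C\,\frac{\beta K}r\,|\{|Dv|>t\}|^{1/n}.
\]
\item[\rm(ii)] If some Lipschitz function $U$ on $\T$ satisfies $|DU|\le K/4$ and $\|v-U\|_\infty\log\frac2r\le Kr$, then $\|Dv\|_\infty\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{vi}, $\dv\tilde G_\xi(x,Dv)=\phi$ with $|\phi|\le f$. The field $\tilde G_\xi$ is Lipschitz and uniformly monotone. Difference quotients therefore give $v\in W^{2,2}(\T)$ and
\[
\int\big(\mathbf A\,Dv_{x_s}+\mathbf b_s\big)\cdot D\varphi=\int\phi\,\varphi_{x_s}\qquad\text{for all }\varphi\in W^{1,2}(\T),\ s=1,\dots,n .
\]
Here $\mathbf A=\tilde G_{\xi\xi}(x,Dv)$, and $|\mathbf b_s|+|\phi|\le C\beta K^{p-1}/r$ by \eqref{tilde}.

Let $t\ge K/2$, $A_t=\{|Dv|>t\}$ and $e=Dv/|Dv|$. Put $W=(|Dv|-t)_+\,e$. Then $DW$ vanishes a.e.\ outside $A_t$, while on $A_t$
\[
DW=Q\,D^2v,\qquad Q=e\otimes e+\Big(1-\frac t{|Dv|}\Big)(\mathrm{Id}-e\otimes e).
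\]
We test with $\varphi=W_s$ and sum over $s$. On $A_t$ we have $\mathbf A\ge cK^{p-2}\mathrm{Id}$ and $0\le Q\le\mathrm{Id}$. Thus
\[
cK^{p-2}\int_{A_t}|Q^{1/2}D^2v|^2\le C\frac{\beta K^{p-1}}r\int_{A_t}|Q^{1/2}D^2v| .
\]
Since $Qe=e$, both $|D|Dv||$ and $|\dv W|$ are at most $C|Q^{1/2}D^2v|$ on $A_t$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{cacc}
\int_{A_t}\big|D|Dv|\big|+|\dv W|\le C\frac{\beta K}r\,|A_t| .
\end{equation}
Part (i) follows from Lemma \ref{stamp}(i).

For (ii), integration by parts and \eqref{cacc} give
\[
\frac K4\int(|Dv|-t)_+\le\int W\cdot D(v-U)\le C\,\|v-U\|_\infty\frac{\beta K}r\,|A_t| .
\]
Lemma \ref{stamp}(ii), with $t_0=K/2$, yields $\|Dv\|_\infty\le K/2+C\beta K$. This is at most $K$ if $\beta_*$ is small.
\end{proof}

The next lemma compares $v$ with the unmodified functional. Its second part rests on a first order Caccioppoli inequality for $v-u$.

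\begin{lemma}\label{first}
Suppose that $\|Dv\|_\infty\le2K$.
\begin{itemize}
\item[\rm(i)] We have $J_\psi(v)\le\inf J_\psi+CT$.
\item[\rm(ii)] Suppose also that $\psi=f$ on $B_\rho$, where $R\le\rho\le2R$, and put $\rho'=\rho-\alpha^{1/(8q)}$. Then every weight $\psi'$ that equals $\psi$ outside $B_{\rho'}$ satisfies $\inf J_{\psi'}\le\inf J_\psi+CT$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\tilde G_\xi(x,Dv)=(G_r)_\xi(x,Dv)$. By Lemma \ref{elem}(i), \eqref{vi} and \eqref{lip}, every $w$ satisfies
\[
J_\psi(w)-J_\psi(v)\ge\int c\,\D_\infty(Dw,Dv)-\mu\,V(Dv)^{p-1}|Dw-Dv|,\qquad\mu=\E_r\,g(5K).
\]
By Lemma \ref{trunc} and $\beta\le1$, $\int(\mu^2+\mu^m)\le C\beta^2r^n$. Lemma \ref{elem}(ii) gives the claim.

(ii) Put $z=v-u$ on $B_\rho$, so that $|z|\le L$, and put $\delta=\alpha^{1/(4q)}$. For $R/2\le s\le\rho$ choose a cut-off function $\eta$, equal to $1$ on $B_{s-\delta}$ and vanishing outside $B_s$, with
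\[
|D\eta|\le L\delta^{-1}\min\{\eta,1-\eta\}^{1-1/q}.
\]
One can take $\eta=\eta_0^q/(\eta_0^q+(1-\eta_0)^q)$ with a standard $\eta_0$. Let $w_1=u+\eta z$ and $w_2=v-\eta z$. Where $0<\eta<1$, convexity gives
\begin{align*}
F(x,Dw_1)&\le(1-\eta)F(x,Du)+\eta\,F\Big(x,Dv+\frac{zD\eta}\eta\Big),\\
F(x,Dw_2)&\le\eta\,F(x,Du)+(1-\eta)F\Big(x,Dv-\frac{zD\eta}{1-\eta}\Big).
\end{align*}
We add these inequalities and use $|F_\xi|\le LV^{q-1}$. This gives, on all of $B_s$,
\[
F(x,Dw_1)+F(x,Dw_2)\le F(x,Du)+F(x,Dv)+\theta f|z|,
\]
where $\theta=LK^{q-1}\delta^{-q}/f\le L\alpha^{3/4}\le\alpha^{1/2}$ by \eqref{adm}.

On $B_s$ we have $G=F$, $\bar u=u$ and $|w_2-u|=(1-\eta)|z|$. Put $X(s)=f\int_{B_s}|z|$. The minimality of $u$ with respect to $w_1$ yields
\begin{equation}\label{hole}
J_\psi(w_2)\le J_\psi(v)-X(s-\delta)+\theta X(s).
\end{equation}
Together with (i), this gives $X(s-\delta)\le CT+\theta X(s)$. Moreover $X(\rho)\le J_\psi(v)\le L+CT$, and $T\ge\alpha^{N+2}$. After $2N+5$ iterations we obtain $X(s)\le CT$ for $s=\rho-(2N+5)\delta$.

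For this $s$, \eqref{hole} and (i) give $J_\psi(w_2)\le\inf J_\psi+CT$. Since $(2N+6)\delta\le\alpha^{1/(8q)}$ for small $\alpha_*$, we have $w_2=\bar u$ on $B_{\rho'}$. Hence $J_{\psi'}(w_2)=J_\psi(w_2)$.
\end{proof}

\section{The a priori estimate}\label{apr}

Lemma \ref{first} needs the bound $\|Dv\|_\infty\le2K$ in advance. A continuity argument removes this requirement.

\begin{lemma}\label{cont}
For every $C'>0$ there is $C_1=C_1(n,p,C')\ge1$ such that the following holds when $\beta_*\le1/(2C_1)$ and $C'\alpha_*^2\le\frac12$. Fix an admissible triple and weights $0\le\psi_0,\psi_1\le f$. For $t\in[0,1]$ let $v^t$ be a solution with weight $\psi_t=(1-t)\psi_0+t\psi_1$. Suppose that
\begin{equation}\label{meas}
|\{|Dv^t|>(1+\beta)K\}|\le C'r^n
\end{equation}
holds for $t=0$, and for every $t$ such that $\|Dv^t\|_\infty\le2K$. Then $\|Dv^1\|_\infty\le(1+C_1\beta)K$.
\end{lemma}

\begin{proof}
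By Lemma \ref{second}(i), \eqref{meas} implies
\[
\|Dv^t\|_\infty\le(1+C_1\beta)K\le\tfrac32K .
\]
Let $Z$ be the set of $t$ for which the first of these inequalities holds; then $0\in Z$. By \eqref{vi} and uniform monotonicity, $t\mapsto Dv^t$ is continuous in $L^2$. So $Z$ is closed. If $t\in Z$, then $|\{|Dv^{t'}|>\frac74K\}|\to0$ as $t'\to t$. Lemma \ref{second}(i) gives $\|Dv^{t'}\|_\infty\le2K$ for $t'$ near $t$. For these $t'$, \eqref{meas} holds, and so $t'\in Z$. Thus $Z$ is also open in $[0,1]$.
\end{proof}

We apply this lemma twice below. Both times $C'$ depends only on $n,p$, and not on $C_1$ or $\beta_*$. We fix $C_1$ accordingly and put $A=C_1+2$. We then fix $\beta_*\le1/(2A)$, small enough also for Lemma \ref{second}(ii).

\subsection{The initial scale}

If $p=n$, we take $N=2n$. If $p\ne n$, we fix
\[
\max\Big\{\kappa,\frac pn\Big\}<\kappa'<\kappa_*,\qquad0<\vartheta<\min\Big\{\frac12\Big(1-\frac\kappa{\kappa'}\Big),\ \frac1{\kappa'}-\frac1{\kappa_*}\Big\},\qquad N\ge\frac n\vartheta .
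\]

\begin{proposition}\label{start}
Let $(r,K,\alpha)$ be admissible, and let $v$ be a solution with weight $\psi\equiv f$. Then $\|Dv\|_\infty\le(1+C_1\beta)K$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $p\ne n$, $\alpha=r^\vartheta$, $K\ge r^{-1/\kappa'}$, and $r$ is small in terms of the constants $L$;
\item[\rm(ii)] $p=n$, $Kr=\alpha^2$, and $r$ is small in terms of $\alpha$, $G$ and $\bar u$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof for $p<n$]
Here $\kappa'<1$. For small $r$ we have $\|v\|_\infty\log\frac2r\le L\log\frac2r\le r^{1-1/\kappa'}\le Kr$. Apply Lemma \ref{second}(ii) with $U=0$.
\end{proof}

\begin{proof}[Proof for $p>n$]
Put $k=r^{-1/\kappa_*}$, so that $k/K\le r^\vartheta$ and $r^{1-1/\kappa_*-n}=k^p$. By Lemma \ref{bdd}(ii), for every $x\in\T$,
\[
\osc_{B_r(x)}\bar u\le Lkr,\qquad\fint_{B_r(x)}G(y,D\bar u)+|D\bar u|^p\,dy\le Lk^p .
\]
Hence $U(x)=\fint_{B_r(x)}\bar u$ satisfies $|U-\bar u|\le Lkr$ and $|DU|\le Lk\le K/4$. We claim that
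\begin{equation}\label{jensen}
G_r(x,DU(x))\le Lk^p\qquad\text{for a.e.\ }x .
\end{equation}
Let $\xi=DU(x)=\fint_{B_r(x)}D\bar u$ and $\mu=1+\E_r\,g(5K)$. For a.e.\ $y\in B_r(x)$, the convexity of $G(y,\cdot)$ and \eqref{lip} give
\[
G(y,D\bar u(y))\ge G_r(x,\xi)+(G_r)_\xi(x,\xi)\cdot(D\bar u(y)-\xi)-L\mu(y)k^{p-1}\big(k+|D\bar u(y)|\big).
\]
We average over $y$. The linear term disappears, and $\fint_{B_r(x)}\mu^{p'}\le C$ by Lemma \ref{trunc}. So H\"older's inequality proves \eqref{jensen}.

Now let $w=v-U$ and $t\ge t_0:=\|U-\bar u\|_\infty$. On $\{w>t\}$ we have $v>U+t\ge\bar u$. Comparing $v$ with $\min\{v,U+t\}$ and using \eqref{jensen}, we get
\[
\int_{\{w>t\}}\tilde G(x,Dv)+f\,(w-t)\le Lk^p\,|\{w>t\}| .
\]
By convexity, $|\xi|\le k+Ck^{1-p}\tilde G(x,\xi)$ for all $\xi$. So Lemma \ref{stamp}(ii) applies to $w$, with $\mathsf A=Lk$ and $\mathsf B=Lk^p/f$. The same argument applies to $-w$. Since $k^p/f=Kr\,(k/K)^p/\alpha\le Kr\cdot r^{(p-1)\vartheta}$, we obtain
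\[
\|v-U\|_\infty\le LKr\Big(r^\vartheta+r^{(p-1)\vartheta}\log\frac2r\Big).
\]
For small $r$, Lemma \ref{second}(ii) gives the conclusion.
\end{proof}

\begin{proof}[Proof for $p=n$]
For constant weights $s\ge0$ put $\mathfrak m(s)=\inf J_s$. This function is nondecreasing, bounded and concave, and $0\le\mathfrak m(s)\le s\|\bar u\|_{L^1}$. In particular it is continuous on $[0,\infty)$. So there are finitely many numbers $s_j$ such that each $s\ge0$ admits an $s_j\le s$ with $\mathfrak m(s)\le\mathfrak m(s_j)+\alpha^{2n}$. Choose $w_j\in W^{1,n}(\T)$ with $J_{s_j}(w_j)\le\mathfrak m(s_j)+\alpha^{2n}$. These choices do not depend on $r$. When $r$ is small, $K=\alpha^2/r$ is large, and so
\[
|\{|Dw_j|>K/2\}|\le\alpha^{2n}K^{-n}=r^n\qquad\text{for all }j .
\]
We use Lemma \ref{cont} with $\psi_t\equiv tf$. At $t=0$ we have $Dv^0=0$. Suppose that $\|Dv^t\|_\infty\le2K$, and take the index $j$ that corresponds to $s=tf$. Since $T\le\alpha^{2n}$, Lemma \ref{first}(i) gives
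\[
J_{s_j}(v^t)\le J_{tf}(v^t)\le\mathfrak m(s_j)+C\alpha^{2n}.
\]
By \eqref{diam}, $\int\D_\infty(Dv^t,Dw_j)\le C\alpha^{2n}$. Lemma \ref{elem}(iii) then yields
$|\{|Dv^t|>K\}|\le r^n+C\alpha^{2n}K^{-n}\le Cr^n$,
which implies \eqref{meas}.
\end{proof}

\subsection{Passing to a smaller scale}

\begin{proposition}\label{step}
Let $(r,K,\alpha)$ and $(r',K',\alpha')$ be admissible, with associated numbers $\beta,f,T$ and $\beta',f',T'$. Assume that
\begin{equation}\label{link}
K'\ge(1+A\beta)K,\qquad K^pr^n\le2^n(K')^p(r')^n,\qquad f\le f' .
\end{equation}
Let $v$ be a solution for the first triple, with a weight $\psi$ equal to $f$ on $B_\rho$, $R\le\rho\le2R$. Suppose that $\|Dv\|_\infty\le(1+C_1\beta)K$. Put $\rho'=\rho-\alpha^{1/(8q)}$, and let $\psi'=f'$ on $B_{\rho'}$ and $\psi'=\psi$ elsewhere. Then a solution $v'$ for the second triple with weight $\psi'$ satisfies
\[
\|Dv'\|_\infty\le(1+C_1\beta')K' .
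\]
\end{proposition}

\begin{proof}
Let $v^t$ be solutions for the second triple with weights $\psi_t=(1-t)\psi+t\psi'$. We claim that, for $t=0$ and for every $t$ with $\|Dv^t\|_\infty\le2K'$,
\begin{equation}\label{close}
\int\D_S(Dv^t,Dv)\le C(T+T')\qquad\text{with }S=K'\text{ or }S=\infty .
\end{equation}

Let $t=0$. We compare $v^0$ with $v$ in the problem solved by $v^0$. We then use Lemma \ref{elem}(i), and inequality \eqref{vi} for $v$ with $w=v^0$. This gives
\begin{align*}
c\int\D_{K'}(Dv^0,Dv)&\le\int\big|(G_{r'})_\xi-(G_r)_\xi\big|(x,Dv)\;|Dv^0-Dv|\\
&\le\int(\E_r+\E_{r'})\,g(5K)\,V(Dv)^{p-1}|Dv^0-Dv| .
\end{align*}
Since $K\le K'$, Lemmas \ref{elem}(ii) and \ref{trunc} give \eqref{close}.

Next suppose that $\|Dv^t\|_\infty\le2K'$. We have $\psi_t\ge\psi$, with equality outside $B_{\rho'}$. Apply Lemma \ref{first}(i) to $v^t$ and Lemma \ref{first}(ii) to $v$:
\[
J_\psi(v^t)\le J_{\psi_t}(v^t)\le\inf J_{\psi_t}+CT'\le\inf J_\psi+C(T+T').
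\]
Also $J_\psi(v)\le\inf J_\psi+CT$, so \eqref{close} follows from \eqref{diam}.

Finally, $A\beta\le1$ gives $(1-\beta)(1+A\beta)\ge1+C_1\beta$, and therefore $|Dv|\le(1-\beta)K'$. By \eqref{link}, $T+T'\le C(\beta+\beta')^2(K')^p(r')^n$. Thus \eqref{close} and Lemma \ref{elem}(iii) give
\[
|\{|Dv^t|>(1+\beta')K'\}|\le C(r')^n .
\]
Lemma \ref{cont} completes the proof.
\end{proof}

\section{The approximation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_0$ be a small radius satisfying (H4), and put $r_i=2^{-i}r_0$.

\emph{Step 1: the parameters.} Define
\[
\begin{array}{lll}
K_0=r_0^{-1/\kappa'},&\alpha_i=r_i^\vartheta&\text{if }p\ne n,\\[1mm]
K_0=\alpha_0^2/r_0,&\alpha_i=(K_ir_i)^{1/2}&\text{if }p=n.
\end{array}
\]
For $p=n$, the small number $\alpha_0$ is chosen before $r_0$. Put $b_i=a(r_i)g(5K_i)$ and $\beta_i=b_i+\alpha_i$. Call $i$ \emph{good} if $b_i\le\beta_*/2$, and \emph{bad} otherwise. The levels are defined recursively by
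\[
K_{i+1}=\begin{cases}(1+A\beta_i)K_i&\text{if $i$ is good},\\2^{n/p}K_i&\text{if $i$ is bad}.\end{cases}
\]
When $p=n$, induction shows that $\alpha_{i+1}=\alpha_i$ for bad $i$ and $\alpha_{i+1}^2\le\frac34\alpha_i^2$ for good $i$. So in all cases $\alpha_i$ decreases geometrically along the good indices. Taking $\alpha_0$ and $r_0$ small, we have $\alpha_i\le\alpha_*$ and
\begin{equation}\label{small}
\sum_{i\text{ good}}\alpha_i^{1/(8q)}\le R,\qquad\prod_{i\text{ good}}(1+A\alpha_i)\le2,\qquad10\le10K_0\le\varepsilon r_0^{-1/\kappa}.
\end{equation}

\emph{Step 2: the levels are bounded.} Put $k_i=K_i\prod_{j<i,\ j\text{ good}}(1+A\alpha_j)^{-1}$. This sequence is nondecreasing, and $K_i\le2k_i$. For good and for bad indices alike,
\[
\log\frac{k_{i+1}}{k_i}\le Cb_i\le C\,a(r_i)\,g(10k_i).
\]
Since $g$ is nondecreasing, $\int_{10k_i}^{10k_{i+1}}\frac{dt}{t\,g(t)}\le Ca(r_i)$. Summing and using \eqref{sum}, we get
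\[
\int_{10K_0}^{10k_i}\frac{dt}{t\,g(t)}\le C_2\,\omega_h(r_0)\qquad\text{for all }i,\qquad C_2=C_2(n,p).
\]
We set $c_0=1/C_2$. By (H4), the number $M$ in \eqref{est} is finite. By \eqref{small}, $10k_i\le M$. Hence $K_i\le M/5$ for all $i$. In particular there are infinitely many good indices.

\emph{Step 3: the initial index.} If $p=n$, let $i_*$ be the first good index. Then $K_{i_*}r_{i_*}=\alpha_0^2$.

If $p\ne n$, let $i_*$ be the last index with $K_i\ge r_i^{-1/\kappa'}$, which exists by Step 2. It is good. Otherwise the inequality would hold also at $i_*+1$, because $n/p>1/\kappa'$. For $i\ge i_*$ we have $K_i\le K_{i+1}<(2/r_i)^{1/\kappa'}$. So, for small $r_0$,
\[
K_i^\kappa r_i\le2r_i^{1-\kappa/\kappa'}\le\alpha_i^2 .
\]

In both cases $(r_i,K_i,\alpha_i)$ is admissible for every good $i\ge i_*$, and Proposition \ref{start} applies at $i_*$.

\emph{Step 4: passage to the limit.} The numbers $f_i=\alpha_iK_i^{p-1}/r_i$ increase to infinity. If $i<j$ are consecutive good indices, then $K_j=2^{(j-i-1)n/p}(1+A\beta_i)K_i$, so \eqref{link} holds. We start from $\psi_{i_*}\equiv f_{i_*}$ and $\rho=2R$, and apply Proposition \ref{step} repeatedly. By \eqref{small}, the radii never fall below $R$. For each good $i\ge i_*$ we obtain a weight $\psi_i$, equal to $f_i$ on $B_R$, and a solution $v_i$ with
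\[
\|Dv_i\|_\infty\le2K_i\le M .
\]
By Lemma \ref{first}(i),
\[
f_i\int_{B_R}|v_i-u|\le J_{\psi_i}(v_i)\le J_{\psi_i}(\bar u)+CM^p\le L+CM^p .
\]
Hence $v_i\to u$ in $L^1(B_R)$ along the good indices, and \eqref{est} follows. For $p\ne n$, every smallness condition imposed on $r_0$ involves only $\varepsilon$ and the constants $L$. This gives the stated dependence of $\bar r$.
\end{proof}

\section{The counterexamples}\label{ex}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $0<\gamma<1/\kappa_*$; constants may now depend on $\gamma$. Write $\rho=|x|$ and $\hat x=x/\rho$. Let $\phi\in C^1((0,1])$ satisfy $0\le\phi\le\gamma$ and $\int_0^1\phi(t)\frac{dt}t=\infty$. Put
\[
\bar\phi=\phi+\rho|\phi'|,\qquad Y(\rho)=\exp\int_\rho^1\phi(t)\frac{dt}t,\qquad y=y_0Y,\qquad u(x)=x_1\,y(\rho),
\]
where $y_0\ge1$ is chosen below. Since $y\le y_0\rho^{-\gamma}$ and $\gamma<1/\kappa_*\le\min\{1,n/p\}$, the function $u$ is bounded and belongs to $W^{1,p}(B_1)$. Define
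\[
\mathbf a=e_1-\phi\,\hat x_1\hat x,\qquad\mathbf b=e_1-\frac{p-1}{n-1}\,\phi\,(e_1-\hat x_1\hat x).
\]
Then $Du=y\,\mathbf a$, so $|Du|\ge(1-\gamma)y\to\infty$ as $x\to0$.

For a radial function $Z$ one has
\[
\dv(Z\hat x_1\hat x)=\hat x_1\Big(Z'+\frac{n-1}\rho Z\Big),\qquad\dv\big(Z(e_1-\hat x_1\hat x)\big)=-\frac{n-1}\rho\,\hat x_1Z .
\]
It follows that $\dv(y^{p-1}\mathbf b)=0$ away from the origin. This holds weakly in $B_1$, because $\rho^{n-1}y^{p-1}\to0$. Moreover
\[
\mathbf a\cdot\mathbf b=(1-\phi)\hat x_1^2+\Big(1-\frac{p-1}{n-1}\phi\Big)(1-\hat x_1^2)\ge1-\kappa_*\gamma>0 .
\]
So, for a large constant $B$ independent of $y_0$, the field
\[
\mathbf c=B\,\mathbf b-(y^{-2}+|\mathbf a|^2)^{\frac{p-2}2}\mathbf a
\]
satisfies $\mathbf c\cdot\mathbf a\ge1$ and $|\mathbf c|\le C$. We also have
\begin{equation}\label{der}
|D\mathbf a|+|D\mathbf c|+\frac{|Dy|}y\le C\,\frac{\bar\phi}\rho .
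\end{equation}

Define a norm by
\[
\|\xi\|_x^2=|\xi|^2-\frac{(\mathbf a\cdot\xi)^2}{|\mathbf a|^2}+\frac{(\mathbf c\cdot\xi)^2}{(\mathbf c\cdot\mathbf a)^2}.
\]
It satisfies $C_*^{-1}|\xi|\le\|\xi\|_x\le C_*|\xi|$, with $C_*$ independent of $x$ and $y_0$. Also $\|\mathbf a\|_x=1$, and the gradient of the norm at $\mathbf a$ is $\mathbf c/(\mathbf c\cdot\mathbf a)$. Take $y_0=2C_*$. Let $\Xi$ be smooth and convex, with $\Xi=0$ on $[0,\frac12]$ and $\Xi'=1$ on $[1,\infty)$. Set
\[
F(x,\xi)=\frac{V^p-1}p+y^p\,(\mathbf c\cdot\mathbf a)\;\Xi\Big(\frac{\|\xi\|_x}y\Big).
\]
The second term is convex in $\xi$ and vanishes for $|\xi|\le Y(\rho)$. Hence (H1) holds, $F\le CV^p$, and $|F_{\xi\xi}|\le CV^{p-2}$. For $\xi$ in a bounded set, $F$ does not depend on $x$ near the origin. By \eqref{der},
\begin{equation}\label{mixed}
|F_{\xi x}|\le C\,\frac{\bar\phi}\rho\,y^{p-1}\,\mathbf 1_{\{|\xi|\ge Y\}}\le\frac{C\,\bar\phi(\rho)}{\rho\,g(Y(\rho))}\,V^{p-1}g(V).
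\end{equation}
Finally,
\[
F_\xi(x,Du)=V(Du)^{p-2}Du+y^{p-1}\mathbf c=B\,y^{p-1}\mathbf b .
\]
This field is divergence free and lies in $L^{p'}$. By convexity and $p$-growth, $u$ is a local minimizer.

For (a), take $\phi\equiv\gamma$. Then $Y=\rho^{-\gamma}$, and \eqref{mixed} is (H3).

For (b), regard $h$ as a function of $\rho$. The assumption $h\notin L^{n,1}$ means that $\sum_j2^{-j}h(2^{-j})=\infty$. Take a nonzero $\varphi\in C_c^\infty((\frac12,1))$ with $0\le\varphi\le1$, and put
\[
\phi(\rho)=c\sum_{j\ge1}\min\{1,2^{-j}h(2^{-j})\}\,\varphi(2^j\rho).
\]
Then $\int_0^1\phi(t)\frac{dt}t=\infty$. Since $h$ is nonincreasing, $\bar\phi\le Cc\,\rho\,h(\rho)$. For small $c$ we have $\phi\le\gamma$, and \eqref{mixed} gives (H3) because $g\ge1$.
\end{proof}

\end{document}
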